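\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dis}{dis}
\newcommand{\hval}{\widehat{\val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Subsampling Multistage Network Games:\\ Theory and Applications to Graphon Games}
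\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many agents must be sampled from a large network in order to solve a planning problem on it. In each of $T$ stages, the planner or an opponent assigns an action to every agent, and agents respond nonlinearly to their neighbors. This covers targeted interventions, worst-case equilibrium selection, and control of network dynamics against an adversary. For every network on $N$ agents with degrees at most $\rho N$, we prove that the game on $n$ random agents reproduces the full game, move by move, with error $C^T/\sqrt{n\rho}$. Strategies transfer to the full network using only the links of the sampled agents. No smoothness, low rank, ordering of the agents, spectral gap or logarithmic lower bound on the degrees is needed. The method also shows that $O(\eps^{-2})$ sampled variables suffice for dense constraint satisfaction with any fixed number of alternating quantifiers, a bound recently obtained for a single maximization. We prove that the rate $(n\rho)^{-1/2}$ is minimax optimal and that no estimator avoids the exponential dependence on $T$. The latter is caused by alternation between the two players.
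\end{abstract}

\section{Introduction}

A planner who subsidizes effort or allocates vaccines in a network must account for the way agents react to their neighbors. The best intervention then depends on the whole network \citep{GGG}, which is often too large to record or to optimize over. Graphon games \citep{PO} replace the network by a limit object, and this approach extends to stochastic dynamic games \citep{NT}.

\citet{KN} ask whether the planner can work from a small sampled network when the graphon is unknown. They estimate the graphon in operator norm by a low-rank kernel and bound the resulting loss of welfare. Their guarantees concern linear-quadratic games on smooth or block graphons. They also assume that the agents are listed in the order of their latent positions and that degrees are at least logarithmic. Some structure of this kind is needed by any approach that estimates the graphon first: over all graphons, the minimax rate is $(\log n)^{-1/2}$ even in the weaker cut distance \citep{KV}.

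We show that the planner does not need an estimate of the graphon. The sampled network is itself an accurate model of the population, for arbitrary networks and for a much wider class of problems. The class includes problems with several alternating decisions. These arise as soon as the agents have more than one equilibrium, since a cautious planner then maximizes over interventions a minimum over equilibria.

Suppose that there are $T$ stages, $q$ actions per agent and stage, and that all degrees are at most $\rho N$. Our main result (Theorem~\ref{thm:main}) implies that the values of the full game and of the game on $n$ random agents satisfy
\begin{equation}\label{eq:intro}
\E\,|\val-\hval|\le C_0\,\frac{(2q)^T}{\sqrt{n\rho}}.
\end{equation}
Here $C_0$ depends on the Lipschitz, stability and dimension parameters of the agents' responses. The theorem is stronger than \eqref{eq:intro}: every move in either game can be answered in the other, without knowledge of later moves, so that the final outcomes agree to this accuracy. Thus a sample in which each agent keeps $O(\eps^{-2})$ neighbors suffices for accuracy $\eps$, whatever the size of the population. Theorem~\ref{thm:lower} shows that the rate $(n\rho)^{-1/2}$ and the exponential growth in $T$ are both necessary.

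The closest earlier work concerns a single maximization on a dense instance. \citet{GGR} showed that the maximum cut can be estimated from a sample whose size depends only on the accuracy $\eps$. The size was reduced to about $\eps^{-4}$ by \citet{AFKK} and \citet{RV}. The optimal order $\eps^{-2}$ was obtained very recently by \citet{BK} and \citet{He} for maximum cut, and by \citet{BW} for constraint satisfaction problems of fixed arity. We claim no novelty for that case. Subsampling of sparser graphs was studied by \citet{FS} and \citet{BHHS}. \citet{CS} proved that an optimization over edge modifications can be added to a graph property tester at polynomial cost. A polynomial loss at each stage would make the exponent of $\eps$ grow with $T$, whereas in \eqref{eq:intro} it stays equal to two. To our knowledge, the optimal rate was not known for any class of general max--min problems on sampled networks.

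The proof combines several known ideas. We compare the two populations through a back-and-forth game in the sense of \citet{Ehr}. One round of it corresponds to comparing graph quotients \citep{BCLSV} or profiles \citep{BS}. Each move is answered by the minimax argument behind dense model theorems \citep{Gow,RTTV}. We bound the resulting test functions layer by layer, as is done for neural networks \citep{BM}, and we use symmetrization for classes that depend on the sample \citep{Fos}. The exponential lower bound adapts the sum-check protocol of \citet{LFKN}.

Section~\ref{sec:prelim} fixes the sampling model and Section~\ref{sec:games} defines the games. Section~\ref{sec:main} states the upper and lower bounds, and Section~\ref{sec:back} applies them to graphon games. All proofs are in the appendices.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $\nu\varphi=\int\varphi\,d\nu$. The function $\clip$ is the projection of $\R$ onto $[-1,1]$. The variables $\epsilon_i,\epsilon_{il}$ are independent uniform signs. The letter $C$ denotes an absolute constant that may change from line to line.

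\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Networks as operators}
The population is $V=[N]$, with uniform distribution $\mu$. For $\rho\in(0,1]$, a \emph{network of scale $\rho$} is a symmetric function $W:V\times V\to[0,1/\rho]$ such that $W(y,y)=0$ and $\sum_vW(y,v)\le N$ for all $y$. It acts on functions by $(\bbW g)(y)=N^{-1}\sum_vW(y,v)g(v)$. The definition gives
\begin{equation}\label{eq:basic}
\|\bbW g\|_\infty\le\|g\|_\infty,\qquad \mu|\bbW g|\le\mu|g|,\qquad \mu\big(W(\cdot,v)^2\big)\le1/\rho .
\end{equation}

\subsubsection*{Sampled networks}
Let $n\le N$. Draw $X_1,\dots,X_n$ independently from $\mu$, and let $\mu_n$ be their empirical distribution. Given these, draw independent variables
\[
A_{ij}=A_{ji}\sim\operatorname{Bernoulli}\big(\rho W(X_i,X_j)\big),\qquad i<j,
\]
and put $A_{ii}=0$. The sampled network is $A/\rho$, on the agent set $[n]$. There are three special cases.
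\begin{enumerate}
\item If $W=G/\rho$ for a graph $G$ with degrees at most $\rho N$, then $A$ is the subgraph induced by the sample.
\item If $W=G/\rho_0$ and $\rho=p\rho_0$, then each link of that subgraph is observed with probability $p$.
\item If $W\le1$, then $A$ follows the sparse graphon model, with unordered vertices.
\end{enumerate}

\subsubsection*{Estimation problem}
We want the sampled game to have two properties:
\begin{itemize}
\item[(P1)] its value is close to that of the full game;
\item[(P2)] its strategies can be converted into nearly as good strategies for the full game.
\end{itemize}

\section{Targeted Interventions in Network Games}\label{sec:games}

\subsection{Multistage games}
Fix a number of stages $T$ and a menu $\cA$ of $q\ge2$ actions. A \emph{move} is a map $V\to\cA$. After $T$ moves $f_1,\dots,f_T$ we have a \emph{profile} $f:V\to\cA^T$. The agents are described by two functions
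\[
\sigma:V\times\cA^T\times\R^K\to[-1,1]^K,\qquad \psi:V\times\cA^T\times\R^K\to[-1,1]^L,
\]
where $K,L\ge1$. Each coordinate of $\sigma$ and $\psi$ is $\lambda$-Lipschitz in the last argument for the Euclidean norm, with $\lambda\ge1$. The dependence on the agent and on her actions is arbitrary.

An agent $y$ who faces local aggregates $z(y)\in\R^K$ responds with $\sigma(y,f(y),z(y))$. The aggregates therefore solve
\begin{equation}\label{eq:fixed}
z=\bbW\sigma(\cdot,f,z).
\end{equation}
Write $\|z\|=\sum_l\mu|z_l|$. We assume the following stability condition, for some $\kappa\ge1$.
\begin{itemize}
\item[(S)] For each profile $f$, equation \eqref{eq:fixed} has a solution $z^f$, and $\|z-z^f\|\le\kappa\|z-\bbW\sigma(\cdot,f,z)\|$ for every $z:V\to\R^K$.
\end{itemize}
Appendix~\ref{app:prop} verifies (S) in the following cases.
\begin{itemize}
\item[(S1)] The response $\sigma$ does not depend on $z$. Then $\kappa=1$. Games with finitely many actions fit here, however many equilibria they have (Section~\ref{sec:multi}).
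\item[(S2)] $K=1$ and $\sigma$ is $\gamma$-Lipschitz in $z$ with $\gamma<1$. Then $\kappa=1/(1-\gamma)$, and \eqref{eq:fixed} is the equation for a Nash equilibrium with best response $\sigma$.
\item[(S3)] Each $\sigma_l$ depends on $z$ only through $z_1,\dots,z_{l-1}$. Then $\kappa=(1+\lambda)^{K-1}$, and \eqref{eq:fixed} describes a controlled dynamical system on the network.
\end{itemize}

The \emph{outcome} of a profile is the vector of averages $\Psi(f)=\mu\,\psi(\cdot,f,z^f)\in[-1,1]^L$. Its coordinates may record welfare, expenditure or incentives to deviate. Let $U:[-1,1]^L\to\R$ be $1$-Lipschitz for the supremum norm. Each stage belongs either to the planner, with $Q_t=\max$, or to an opponent, with $Q_t=\min$. The value of the game is
\[
\val=\underset{f_1}{Q_1}\cdots\underset{f_T}{Q_T}\ U(\Psi(f)).
\]

The \emph{sampled game} is the same game on the agents $[n]$ and the network $A/\rho$, where agent $i$ has the functions $\sigma(X_i,\cdot,\cdot)$ and $\psi(X_i,\cdot,\cdot)$. For a profile $x:[n]\to\cA^T$, the aggregates solve
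\begin{equation}\label{eq:fixedsample}
\hat z_i=\frac1{n\rho}\sum_jA_{ij}\,\sigma(X_j,x_j,\hat z_j).
\end{equation}
A solution exists by Brouwer's theorem. We do not assume that it is unique, and we fix any measurable rule for selecting one from the data of the sampled game. The outcome is $\widehat\Psi(x)=n^{-1}\sum_i\psi(X_i,x_i,\hat z_i)$, and the value is denoted by $\hval$.

\subsection{Translations}
\begin{definition}
In round $t=1,\dots,T$, a challenger chooses either the population or the sample and makes the $t$-th move there. A responder, who sees all moves made so far, then makes the $t$-th move on the other side. A \emph{translation} is a strategy of the responder. Its \emph{error} is the largest value of $\|\Psi(f)-\widehat\Psi(x)\|_\infty$ that the challenger can reach against it.
\end{definition}

A translation does not refer to $U$ or to the order of the players. A single one gives both (P1) and (P2) for all such choices.

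\begin{prop}\label{prop:value}
If a translation has error $\Delta$, then $|\val-\hval|\le\Delta$. By combining it with an optimal strategy of the sampled game, the planner secures at least $\val-2\Delta$ in the population against every opponent.
\end{prop}

\section{Subsampling multistage games}\label{sec:main}

\subsection{Sparse networks}
\begin{theorem}\label{thm:main}
Let $W$ be any network of scale $\rho$, let $n\le N$, and assume \textup{(S)}. There is a translation that depends on $W$ only through $W(\cdot,X_1),\dots,W(\cdot,X_n)$ and whose error $\Delta$ satisfies
\[
\E\Delta\le200\,\kappa\lambda^2K^2(K+L)\,\frac{(2q)^T}{\sqrt{n\rho}} .
\]
\end{theorem}

For a graph with degrees at most $d$, take $\rho=d/N$. Sampling a fraction $p$ of the agents then gives an error of order $(pd)^{-1/2}$. The translation needs the functions $\sigma,\psi$ and the neighbor lists of the sampled agents, and no other links.

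\begin{remark}[Why the rate survives alternation]
We require the two sides to agree only on a class of test functions. Suppose that they must agree on a class $\cF_t$ after round $t$. By the minimax theorem, it is essentially enough that before this round they agree on the maxima, over the next action, of signed convex combinations of $\cF_t$. This operation multiplies the Rademacher complexity by at most $2q$. Each stage thus changes the constant and leaves the power of $n$ intact.
\end{remark}

\subsection{Group interactions}
The method also applies to payoffs that involve $r\ge2$ agents at a time. Let $F:(V\times\cA^T)^r\to[0,1]$ be arbitrary. Define the outcome $\Psi(f)$ as the average of $F\big((y_1,f(y_1)),\dots,(y_r,f(y_r))\big)$ over $V^r$. Define $\widehat\Psi(x)$ as the average of $F\big((X_{i_1},x_{i_1}),\dots,(X_{i_r},x_{i_r})\big)$ over $[n]^r$. With $U$ equal to the identity, $\val$ is the value of a dense constraint satisfaction problem with $T$ blocks of quantifiers.

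\begin{theorem}\label{thm:csp}
For every $F$ and $n\le N$, there is a translation whose error satisfies
\[
\E\Delta\le C\,r\,(2q)^T\sqrt{\frac{rT\log q}{n}} .
\]
\end{theorem}

For fixed $r,q,T$, a sample of $O(\eps^{-2})$ variables therefore determines the value to within $\eps$. The case $T=1$ recovers the sample size of \citet{BW}.

\subsection{A single planner}
If the planner makes every move, the stages can be merged into one with menu $\cA^T$. The factor $(2q)^T$ then disappears, because for one stage the size of the menu plays no role.

\begin{theorem}\label{thm:one}
Let $T=1$ and $Q_1=\sup$. Let $\cA$ be any compact metric space, let $\sigma$ and $\psi$ be continuous in the action, and assume \textup{(S)}. There is a move $\hat f$, determined by the sampled game, the functions $\sigma,\psi,U$ and $W(\cdot,X_1),\dots,W(\cdot,X_n)$, such that
\[
\E|\val-\hval|+\E\big[\val-U(\Psi(\hat f))\big]\le\frac{C\kappa\lambda^2K(K+L)^2}{\sqrt{n\rho}} .
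\]
\end{theorem}

\subsection{Lower bounds}
An \emph{estimator} is any function of the sampled game. It sees $A$ and the functions $\sigma(X_i,\cdot,\cdot)$ and $\psi(X_i,\cdot,\cdot)$, but not the names $X_i$.

\begin{theorem}\label{thm:lower}
\textup{(i)} Let $n\rho\ge1$. For every estimator there is a game with $T=K=L=\kappa=\lambda=1$ and $q=2$, on a network of scale $\rho$, whose value it misses by at least $1/(16\sqrt{n\rho})$ with probability at least $1/3$.

\textup{(ii)} Let $D\ge1$, $T=2D+1$ and $n\ge2^{D/2}$. For every estimator there is a game with $K=\kappa=\lambda=\rho=1$, $q=17$ and $L=17D+18$ whose value it misses by at least
\[
\frac{1.1^{D}}{16(T+2)\sqrt n}
\]
with probability at least $1/3$.
\end{theorem}

For the parameters in (ii) and large $T$, the minimax error is thus $2^{\Theta(T)}/\sqrt n$. With the same parameters and no opponent, Theorem~\ref{thm:one} gives $O(T^2/\sqrt n)$. The two parts use different games, and we do not claim the product of the two lower bounds.

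\section{Back to Targeted Interventions}\label{sec:back}

\subsection{Arbitrary graphons}
We first consider the setting of \citet{KN}, in which a small and a large network come from one graphon. Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable. Let $\sigma$ and $\psi$ be as before, with a measurable dependence on a latent position in $[0,1]$ in place of the agent. A network sampled from $\rho W$ has independent uniform latent positions $\xi_i$ and edge probabilities $\rho W(\xi_i,\xi_j)$.

\begin{corollary}\label{cor:graphon}
Assume \textup{(S1)}, \textup{(S2)} or \textup{(S3)}. Let $A$ and $A'$ have sizes $N$ and $n$ and be sampled independently from $\rho_NW$ and $\rho_nW$. The values of the games on $A/\rho_N$ and $A'/\rho_n$ satisfy
\[
\E|\val(A)-\val(A')|\le200\,\kappa\lambda^2K^2(K+L)(2q)^T\Big(\frac1{\sqrt{N\rho_N}}+\frac1{\sqrt{n\rho_n}}\Big).
\]
\end{corollary}

\subsection{Linear-quadratic games}
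Let agent $y$ choose $s\in\R$ to maximize $-s^2/2+s(\gamma z(y)+\theta(y)+f(y))$, where $z$ is $\bbW$ applied to the agents' choices and $0<\gamma<1$. The planner chooses $f:V\to[-a_0,a_0]$ subject to $\mu f^2\le B$, where $0<B\le1$, in order to maximize the average utility at equilibrium. We normalize so that $\|\theta\|_\infty+a_0\le1-\gamma$.

\begin{corollary}\label{cor:lq}
For every network of scale $\rho$, the planner can compute a feasible intervention from $\theta$, the sampled network and $W(\cdot,X_1),\dots,W(\cdot,X_n)$, with expected welfare loss at most
\[
\frac{C}{(1-\gamma)^2\sqrt{Bn\rho}} .
\]
\end{corollary}

The pointwise bound $a_0$ is an extra assumption relative to \citet{KN}, who impose only the quadratic budget.

\subsection{Multiple equilibria}\label{sec:multi}
Suppose that the planner assigns treatments from a finite set, with costs in $[0,1]$. The agents then choose from a finite set $S$. The utility of an agent lies in $[0,1]$. It depends on her identity, treatment and action, and it is a $\lambda/2$-Lipschitz function of the aggregates $\bbW\mathbf 1\{\text{action}=s\}$, $s\in S$. Call a choice of actions an \emph{$\eta$-equilibrium} if the average gain from a best deviation is at most $\eta$. The welfare that the planner can guarantee is
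\[
G(\eta,B)=\max_{\text{average cost}\,\le B}\ \ \min_{\eta\text{-equilibria}}\ \text{average utility},
\]
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Let $\widehat G$ be the same quantity for the sampled game, and let $q\ge2$ bound the numbers of treatments and actions.

\begin{corollary}\label{cor:multi}
There is a random variable $\Delta$ with $\E\Delta\le C\lambda^2q^5/\sqrt{n\rho}$ such that, simultaneously for all $\eta$ and $B$,
\[
\widehat G(\eta+\Delta,B-\Delta)-\Delta\le G(\eta,B)\le\widehat G(\eta-\Delta,B+\Delta)+\Delta .
\]
\end{corollary}

\section{Conclusion}
A random subnetwork of constant average degree reproduces a planning problem with a fixed number of stages to any prescribed accuracy. The error decays as $(n\rho)^{-1/2}$, and its growth with the number of alternations is exponential in the worst case. Our results concern sample size. We have not shown that the translation can be computed efficiently, and the sampled game may itself be hard to solve. The base of the exponential, and the rate for continuous menus when $T\ge2$, remain open.

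\begin{thebibliography}{99}\small
\bibitem[Alon et al.(2003)]{AFKK} Alon, N., Fernandez de la Vega, W., Kannan, R., and Karpinski, M. (2003). Random sampling and approximation of MAX-CSPs. \emph{J. Comput. System Sci.}, 67.
\bibitem[Backhausz and Szegedy(2022)]{BS} Backhausz, \'A. and Szegedy, B. (2022). Action convergence of operators and graphs. \emph{Canad. J. Math.}, 74.
\bibitem[Barak et al.(2011)]{BHHS} Barak, B., Hardt, M., Holenstein, T., and Steurer, D. (2011). Subsampling mathematical relaxations and average-case complexity. \emph{SODA}.
\bibitem[Bartlett and Mendelson(2002)]{BM} Bartlett, P. and Mendelson, S. (2002). Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.}, 3.
\bibitem[Bei and Wu(2026)]{BW} Bei, X. and Wu, W. (2026). The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468.
\bibitem[Bender and Krauthgamer(2026)]{BK} Bender, I. and Krauthgamer, R. (2026). Optimal sample complexity for Max-Cut. arXiv:2611.03205.
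\bibitem[Borgs et al.(2012)]{BCLSV} Borgs, C., Chayes, J., Lov\'asz, L., S\'os, V., and Vesztergombi, K. (2012). Convergent sequences of dense graphs II. \emph{Ann. of Math.}, 176.
\bibitem[Boucheron et al.(2013)]{BLM} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Carenini and Seth(2026)]{CS} Carenini, G. and Seth, C. (2026). Testing implies distance estimation with polynomial loss. arXiv:2611.04276.
\bibitem[Ehrenfeucht(1961)]{Ehr} Ehrenfeucht, A. (1961). An application of games to the completeness problem for formalized theories. \emph{Fund. Math.}, 49.
\bibitem[Feige and Schechtman(2002)]{FS} Feige, U. and Schechtman, G. (2002). On the optimality of the random hyperplane rounding technique for MAX CUT. \emph{Random Structures Algorithms}, 20.
\bibitem[Foster et al.(2019)]{Fos} Foster, D., Greenberg, S., Kale, S., Luo, H., Mohri, M., and Sridharan, K. (2019). Hypothesis set stability and generalization. \emph{NeurIPS}.
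\bibitem[Galeotti et al.(2020)]{GGG} Galeotti, A., Golub, B., and Goyal, S. (2020). Targeting interventions in networks. \emph{Econometrica}, 88.
\bibitem[Goldreich et al.(1998)]{GGR} Goldreich, O., Goldwasser, S., and Ron, D. (1998). Property testing and its connection to learning and approximation. \emph{J. ACM}, 45.
\bibitem[Gowers(2010)]{Gow} Gowers, W. T. (2010). Decompositions, approximate structure, transference, and the Hahn--Banach theorem. \emph{Bull. Lond. Math. Soc.}, 42.
\bibitem[He(2026)]{He} He, S. (2026). Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682.
\bibitem[Klopp and Noskov(2025)]{KN} Klopp, O. and Noskov, F. (2025). Low-rank graphon estimation: theory and applications to graphon games. arXiv:2503.09299.
\bibitem[Klopp and Verzelen(2019)]{KV} Klopp, O. and Verzelen, N. (2019). Optimal graphon estimation in cut distance. \emph{Probab. Theory Related Fields}, 174.
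\bibitem[Lund et al.(1992)]{LFKN} Lund, C., Fortnow, L., Karloff, H., and Nisan, N. (1992). Algebraic methods for interactive proof systems. \emph{J. ACM}, 39.
\bibitem[Maurer(2016)]{Mau} Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. \emph{ALT}.
\bibitem[Mossel et al.(2015)]{MNS} Mossel, E., Neeman, J., and Sly, A. (2015). Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 162.
\bibitem[Neuman and Tuschmann(2025)]{NT} Neuman, E. and Tuschmann, S. (2025). Stochastic graphon games with interventions. arXiv:2507.00561.
\bibitem[Paninski(2008)]{Pan} Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54.
\bibitem[Parise and Ozdaglar(2023)]{PO} Parise, F. and Ozdaglar, A. (2023). Graphon games: a statistical framework for network games and interventions. \emph{Econometrica}, 91.
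\bibitem[Reingold et al.(2008)]{RTTV} Reingold, O., Trevisan, L., Tulsiani, M., and Vadhan, S. (2008). Dense subsets of pseudorandom sets. \emph{FOCS}.
\bibitem[Rudelson and Vershynin(2007)]{RV} Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM}, 54.
\bibitem[Shalev-Shwartz and Ben-David(2014)]{SB} Shalev-Shwartz, S. and Ben-David, S. (2014). \emph{Understanding Machine Learning}. Cambridge University Press.
\bibitem[Sion(1958)]{Sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.}, 8.
\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:value} and verification of (S)}\label{app:prop}

The planner runs both games. At her own stages she makes an optimal move in the sample and plays its translation in the population. At the opponent's stages she translates his move into the sample. At the end $U(\widehat\Psi(x))\ge\hval$, so $U(\Psi(f))\ge\hval-\Delta$. Hence $\val\ge\hval-\Delta$. Exchanging the two sides gives $\hval\ge\val-\Delta$, and both claims follow.

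For (S), a solution $z^f$ exists by Brouwer's theorem. Given $z$, put
\[
e_l=\mu|z_l-z^f_l|,\qquad r_l=\mu|z_l-\bbW\sigma_l(\cdot,f,z)|.
\]
By \eqref{eq:basic}, $e_l\le r_l+\mu|\sigma_l(\cdot,f,z)-\sigma_l(\cdot,f,z^f)|$. The last term is zero under (S1), at most $\gamma e_1$ under (S2), and at most $\lambda\sum_{j<l}e_j$ under (S3). Solving these inequalities gives the stated values of $\kappa$. \qed

\section{The back-and-forth argument}\label{app:bf}

Let $\cF$ be a bounded class of functions on $V\times\cA^t$, where $t\ge0$, and let $\by=(y_1,\dots,y_m)$ be a list of agents. Define
\[
\cR(\cF;\by)=\sup_{a_1,\dots,a_m\in\cA^t}\ \E_\epsilon\sup_{\varphi\in\cF}\Big|\frac1m\sum_{i=1}^m\epsilon_i\varphi(y_i,a_i)\Big| .
\]
We use the lists $V=(1,\dots,N)$ and $X=(X_1,\dots,X_n)$. For fixed $a_1,\dots,a_m$, let $\cR^+$ denote the same expectation without the absolute value. If $\cF$ contains a function bounded by $M$, the symmetry of the signs gives
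\begin{equation}\label{eq:twosided}
\cR\le2\sup_{a_1,\dots,a_m}\cR^++2M/\sqrt m .
\end{equation}

Let $X'$ be an independent copy of $X$, with empirical distribution $\mu_n'$, and put $\pi_n=\mu_n+\mu_n'$. A family of classes $\cF(\pi)$, indexed by finite measures on $V$, is \emph{increasing} if $\pi\le\pi'$ implies $\cF(\pi)\subset\cF(\pi')$.

\begin{lemma}\label{lem:ghost}
For an increasing family $\cG(\pi)$ of bounded classes on $V$,
\[
\E\sup_{\varphi\in\cG(\mu_n)}|\mu_n\varphi-\mu\varphi|\le2\,\E\,\cR(\cG(\pi_n);X).
\]
\end{lemma}

\begin{proof}
The class $\cG(\mu_n)$ does not depend on $X'$ and is contained in $\cG(\pi_n)$. By Jensen's inequality, the left side is at most $\E\sup_{\varphi\in\cG(\pi_n)}|\mu_n\varphi-\mu_n'\varphi|$. Exchanging $X_i$ with $X_i'$ changes neither $\pi_n$ nor the law of $(X,X')$. We may therefore multiply the $i$-th difference by $\epsilon_i$. The triangle inequality completes the proof.
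\end{proof}

For $\varphi$ on $V\times\cA^t$, define $\varphi^\vee(y,a)=\max_{a'\in\cA}\varphi(y,a,a')$ on $V\times\cA^{t-1}$. The \emph{law} of a list of agents after some moves is the empirical distribution of the pairs (agent, actions so far). The next lemma also holds for a compact menu and functions that are continuous in the action.

\begin{lemma}\label{lem:round}
Let two lists $\by,\by'$ have laws $\nu,\nu'$ after $t-1$ moves. Let $\cF$ be contained in a bounded, symmetric, convex class $\cC$ of functions on $V\times\cA^t$. Suppose that $|\nu\varphi^\vee-\nu'\varphi^\vee|\le d$ for all $\varphi\in\cC$. Then for every move on $\by$ there is a move on $\by'$ such that the new laws satisfy
\[
\sup_{\varphi\in\cF}|\nu_+\varphi-\nu_+'\varphi|\le d+2\cR(\cF;\by').
\]
\end{lemma}

\begin{proof}
A mixed move $p$ assigns a distribution on $\cA$ to each entry of $\by'$. Let $\nu_p'$ be the expected new law. For $\varphi\in\cC$ we have $\max_p\nu_p'\varphi=\nu'\varphi^\vee$ and $\nu_+\varphi\le\nu\varphi^\vee$. Hence
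\[
\sup_{\varphi\in\cC}\min_p\,(\nu_+\varphi-\nu_p'\varphi)\le d .
\]
By the minimax theorem (T1), a single $p$ satisfies $\nu_+\varphi-\nu_p'\varphi\le d$ for all $\varphi\in\cC$. Since $\cC$ is symmetric, the bound holds in absolute value. Now draw the actions independently according to $p$. By (T2), $\E\sup_{\varphi\in\cF}|\nu_+'\varphi-\nu_p'\varphi|\le2\cR(\cF;\by')$, so some realization satisfies this bound.
\end{proof}

\begin{lemma}\label{lem:bf}
Let $\cF_T(\pi)$ be an increasing family of bounded classes on $V\times\cA^T$, and put
\[
\bar r=\E\,\cR(\cF_T(\pi_n);X)+\E\,\cR(\cF_T(\mu_n);V).
\]
The responder has a strategy, determined by $X$ and $\cF_T(\mu_n)$, for which the final laws $\nu$ of the population and $\hat\nu$ of the sample always satisfy $\sup_{\varphi\in\cF_T(\mu_n)}|\hat\nu\varphi-\nu\varphi|\le d$. Here $d$ is a function of $X$ with $\E d\le3(2q)^T\bar r$.
\end{lemma}

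\begin{proof}
\textbf{Step 1. The tests.} For $t=T,\dots,1$, let $\cC_t(\pi)$ be the convex hull of $\cF_t(\pi)\cup-\cF_t(\pi)$, and put
\[
\cF_{t-1}(\pi)=\{\varphi^\vee:\varphi\in\cC_t(\pi)\}.
\]
These families are increasing. Moreover $0\in\cF_{t-1}(\pi)$, and $\cR(\cC_t;\by)=\cR(\cF_t;\by)$.

\textbf{Step 2. Their complexity.} Let $(\varphi,\varphi')$ range over any set of pairs. The identity $\varphi\vee\varphi'=(\varphi+\varphi'+|\varphi-\varphi'|)/2$ and the contraction inequality (T3) give
\[
\cR^+(\{\varphi\vee\varphi'\})\le\cR^+(\{\varphi\})+\cR^+(\{\varphi'\}).
\]
Apply this $q-1$ times to the maximum that defines $\varphi^\vee$. Each of the $q$ resulting terms is at most $\cR(\cC_t;\by)$. By \eqref{eq:twosided} with $M=0$, we get $\cR(\cF_{t-1};\by)\le2q\,\cR(\cF_t;\by)$. Therefore
\begin{equation}\label{eq:layers}
\cR(\cF_t(\pi);\by)\le(2q)^{T-t}\,\cR(\cF_T(\pi);\by).
\end{equation}

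\textbf{Step 3. The strategy.} In round $t$, the responder chooses a move that minimizes the discrepancy of the two laws over $\cF_t(\mu_n)$. Before the first round, the discrepancy is $d_0=\sup_{\varphi\in\cF_0(\mu_n)}|\mu_n\varphi-\mu\varphi|$. Lemma~\ref{lem:round} with $\cC=\cC_t(\mu_n)$ applies whichever side the challenger chooses. So the final discrepancy is at most
\[
d=d_0+2\sum_{t=1}^T\big[\cR(\cF_t(\mu_n);X)+\cR(\cF_t(\mu_n);V)\big].
\]
Lemma~\ref{lem:ghost} and \eqref{eq:layers} give $\E d_0\le2(2q)^T\bar r$. Since $\sum_{t=1}^T(2q)^{T-t}\le(2q)^T/3$, the remaining term has expectation at most $(2q)^T\bar r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Since $\Delta\le2$, we may assume that $n\rho\ge1$. Put $\delta=(n\rho)^{-1/2}$.

\medskip\noindent\textbf{Step 1. Linear classes.} Define
\[
\cH(\pi)=\Big\{\int W(\cdot,v)g(v)\,d\pi(v):\|g\|_\infty\le1\Big\},\qquad
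\cW(\pi)=\operatorname{conv}\{\clip\circ h:h\in\cH(\pi)\}.
\]
Both families are increasing and consist of symmetric convex classes. Taking the supremum over $g$ inside the integral gives
\[
\cR(\cH(\pi);\by)\le b(\pi;\by):=\frac1m\int\Big(\sum_{i=1}^mW(y_i,v)^2\Big)^{1/2}d\pi(v).
\]
By (T3), also $\cR^+(\cW(\pi))\le b(\pi;\by)$. The function $b$ is additive in $\pi$. Jensen's inequality, \eqref{eq:basic} and $W(y,y)=0$ give
\begin{equation}\label{eq:b}
\E\,b(\pi;X)\le\delta\quad\text{for }\pi=\mu,\mu_n,\mu_n',\qquad b(\mu_n;V)\le(N\rho)^{-1/2}\le\delta .
\end{equation}

\medskip\noindent\textbf{Step 2. The final tests.} For $h\in\cH(\pi)^K$, let $\cT_h(\pi)$ consist of the functions
\[
(y,a)\mapsto\psi_j(y,a,h(y)),\qquad (y,a)\mapsto\sigma_l(y,a,h(y))\,w(y),
\]
where $j\in[L]$, $l\in[K]$ and $w\in\cW(\pi)$. Let $\cF_T(\pi)$ be the union of the classes $\cT_h(\pi)$.

For fixed $j$ or $l$, the value of a test at $(y,a)$ is a $\sqrt2\lambda$-Lipschitz function of $(h(y),w(y))\in\R^K\times[-1,1]$. By (T4), this subclass has $\cR^+\le2\lambda(K+1)b\le4\lambda Kb$. Using \eqref{eq:twosided} and summing over the $K+L$ subclasses,
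\[
\cR(\cF_T(\pi);\by)\le2(K+L)\big(4\lambda K\,b(\pi;\by)+m^{-1/2}\big).
\]
With \eqref{eq:b}, the quantity $\bar r$ of Lemma~\ref{lem:bf} satisfies
\begin{equation}\label{eq:rbar}
\bar r\le28\lambda K(K+L)\delta .
\end{equation}
The class $\cF_T(\mu_n)$ involves $W$ only through $W(\cdot,X_1),\dots,W(\cdot,X_n)$.

\medskip\noindent\textbf{Step 3. Three errors that do not depend on the play.} Let $k(y)=n^{-1}\sum_iW(y,X_i)$, and put
\begin{gather*}
\xi=\frac1{n^2}\max_{\alpha,\beta\in\{\pm1\}^n}\sum_{i,j}\Big(\frac{A_{ij}}\rho-W(X_i,X_j)\Big)\alpha_i\beta_j,\\
\zeta=(\mu+\mu_n)(k-1)_+,\qquad
\omega=\sup_{h\in\cH(\mu_n+\mu)}\big|\mu_n|h|-\mu|h|\big| .
\end{gather*}

Given $X$, each of the $4^n$ sums in $\xi$ consists of independent centered terms indexed by $i<j$ and bounded by $2/\rho$. Its variance is at most $4\rho^{-1}\sum_{i<j}W(X_i,X_j)$, which has mean at most $2n^2/\rho$. By (T5),
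\[
\E\xi\le2\sqrt{\log4}\,\delta+\tfrac23\log4\,\delta^2\le4\delta .
\]
For fixed $y$, the variable $k(y)$ has mean at most $1$ and variance at most $\delta^2$. The same holds for $k(X_i)$ given $X_i$. Hence $\E\zeta\le2\delta$. Finally, apply Lemma~\ref{lem:ghost} to $\cG(\pi)=\{|h|:h\in\cH(\pi+\mu)\}$. With (T3), \eqref{eq:twosided} and \eqref{eq:b}, it gives $\E\omega\le12\delta$. Thus
\begin{equation}\label{eq:e}
e:=\lambda K\xi+\zeta+\omega\quad\text{satisfies}\quad\E e\le18\lambda K\delta .
\end{equation}

\medskip\noindent\textbf{Step 4. From tests to outcomes.} Let $x$ be a profile of the sample, with aggregates $\hat z$. Put $s_j=\sigma(X_j,x_j,\hat z_j)$, and define $h^x\in\cH(\mu_n)^K$ by
\[
h^x(y)=\frac1n\sum_jW(y,X_j)s_j .
\]

\begin{lemma}\label{lem:outcome}
Let $f$ and $x$ be profiles with laws $\nu$ and $\hat\nu$. If $|\hat\nu\varphi-\nu\varphi|\le d$ for all $\varphi\in\cT_{h^x}(\mu_n)$, then $\|\Psi(f)-\widehat\Psi(x)\|_\infty\le2\kappa\lambda K(d+e)$.
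\end{lemma}

\begin{proof}
Write $h=h^x$ and $\tilde s=\sigma(\cdot,f,h)$. By \eqref{eq:fixedsample} and the definition of $\xi$,
\begin{equation}\label{eq:noise}
\frac1n\sum_i\|\hat z_i-h(X_i)\|_1\le K\xi .
\end{equation}
Fix $l\in[K]$ and $g\in[-1,1]^n$, and put $h_0(y)=n^{-1}\sum_iW(y,X_i)g_i$. Since $W$ is symmetric,
\[
\frac1n\sum_ig_i\,(h_l-\bbW\tilde s_l)(X_i)=\frac1n\sum_js_{jl}\,h_0(X_j)-\mu(\tilde s_lh_0).
\]
We make two replacements on the right. Since $|h_0|\le k$, replacing $h_0$ by $w=\clip\circ h_0$ changes it by at most $\zeta$. By \eqref{eq:noise}, replacing $s_{jl}$ by $\sigma_l(X_j,x_j,h(X_j))$ then changes it by at most $\lambda K\xi$. What remains is $\hat\nu\varphi-\nu\varphi$ for the test $\varphi(y,a)=\sigma_l(y,a,h(y))w(y)$. Maximizing over $g$ gives
\[
\mu_n|h_l-\bbW\tilde s_l|\le d+\lambda K\xi+\zeta .
\]
The function $h_l-\bbW\tilde s_l$ belongs to $\cH(\mu_n+\mu)$, so $\mu|h_l-\bbW\tilde s_l|\le d+e$. Condition (S) now gives $\|h-z^f\|\le\kappa K(d+e)$.

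For the test $\varphi(y,a)=\psi_j(y,a,h(y))$, we conclude that
\begin{align*}
|\widehat\Psi_j(x)-\Psi_j(f)|&\le|\widehat\Psi_j(x)-\hat\nu\varphi|+|\hat\nu\varphi-\nu\varphi|+|\nu\varphi-\Psi_j(f)|\\
&\le\lambda K\xi+d+\lambda\kappa K(d+e)\le2\kappa\lambda K(d+e).\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Step 5. Conclusion.} Use the strategy of Lemma~\ref{lem:bf}. By Lemma~\ref{lem:outcome}, its error is at most $2\kappa\lambda K(d+e)$. By \eqref{eq:rbar} and \eqref{eq:e},
\[
\E\Delta\le\kappa\lambda^2K^2\big(168(K+L)(2q)^T+36\big)\delta .
\]
Since $(K+L)(2q)^T\ge8$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:csp}}

For $j\in[r]$ and $w\in(V\times\cA^T)^{r-1}$, let $F_j(y,a;w)$ be the value of $F$ with $(y,a)$ in position $j$ and $w$ in the other positions. Let $\Pi$ be the $(r-1)$-fold power of the product of $\pi+\mu$ with the counting measure on $\cA^T$. Let $\cF_T(\pi)$ consist of the functions $\int F_j(\cdot,\cdot;w)\,dP(w)$, where $j\in[r]$ and $P\le\Pi$ is a probability measure. This family is increasing.

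Fix $\by$ and $a_1,\dots,a_m$. Put $Z_j(w)=m^{-1}\sum_i\epsilon_iF_j(y_i,a_i;w)$ and $Z=\sup_{j,P}|\int Z_j\,dP|$. For $\pi=\mu_n$ or $\pi=\pi_n$, the mass of $\Pi$ is at most $(3q^T)^{r-1}$. For $s>0$, Jensen's inequality gives
\[
e^{s\E Z}\le\sum_j\int\E\big(e^{sZ_j}+e^{-sZ_j}\big)\,d\Pi\le2r(3q^T)^{r-1}e^{s^2/(2m)} .
\]
Optimizing over $s$ yields $\cR(\cF_T(\pi);\by)\le C\sqrt{rT\log q/m}$. Hence $\bar r\le C\sqrt{rT\log q/n}$.

Use the strategy of Lemma~\ref{lem:bf}. Replacing $\nu$ by $\hat\nu$ one coordinate at a time, we have
\[
\widehat\Psi(x)-\Psi(f)=\sum_{j=1}^r(\hat\nu-\nu)\int F_j(\cdot,\cdot;w)\,d\big(\hat\nu^{\otimes(j-1)}\otimes\nu^{\otimes(r-j)}\big)(w).
\]
Each of the $r$ integrals belongs to $\cF_T(\mu_n)$. So $\Delta\le rd$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:one}}

We may assume that $n\rho\ge1$, and we keep the notation of Appendix~\ref{app:main}. The bounds \eqref{eq:rbar} and \eqref{eq:e} and Lemma~\ref{lem:outcome} do not involve the size of the menu.

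\medskip\noindent\textbf{Step 1. From the population to the sample.} Fix a move $f$ with $U(\Psi(f))\ge\val-\delta$, and put $x_i=f(X_i)$. Apply Lemma~\ref{lem:ghost} to the functions $y\mapsto\varphi(y,f(y))$ with $\varphi\in\cF_1(\pi)$. It shows that the discrepancy over $\cF_1(\mu_n)$ has expectation at most $2\bar r$. By Lemma~\ref{lem:outcome},
\[
\E(\val-\hval)_+\le\delta+2\kappa\lambda K(2\bar r+\E e).
\]

\medskip\noindent\textbf{Step 2. From the sample to the population.} For $h\in\cH(\pi)^K$, let $\cC_h(\pi)$ consist of the functions
\[
\sum_j\alpha_j\psi_j(y,a,h(y))+\sum_l\sigma_l(y,a,h(y))\,w_l(y),\qquad\|\alpha\|_1\le1,\quad w_l\in\cW(\pi).
\]
This class is symmetric and convex, and it contains $\cT_h(\pi)$. Put $\cG(\pi)=\{\varphi^\vee:\varphi\in\cC_h(\pi),\ h\in\cH(\pi)^K\}$.

A maximum over $a$ preserves Lipschitz constants. So $\varphi^\vee(y)$ is a $2\lambda(K+L)$-Lipschitz function of $(h(y),w_1(y),\dots,w_K(y),\alpha)$. By (T4) and \eqref{eq:twosided},
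\[
\cR(\cG(\pi_n);X)\le C\lambda(K+L)\big(2K\,b(\pi_n;X)+\sqrt{L/n}\big).
\]
By Lemma~\ref{lem:ghost}, the variable $d_0=\sup_{\varphi\in\cG(\mu_n)}|\mu_n\varphi-\mu\varphi|$ satisfies $\E d_0\le C\lambda(K+L)^2\delta$.

Choose $x$ with $U(\widehat\Psi(x))\ge\hval-\delta$. Apply Lemma~\ref{lem:round} with $\cF=\cT_{h^x}(\mu_n)$ and $\cC=\cC_{h^x}(\mu_n)$, and let $\hat f$ be the resulting move. By Lemma~\ref{lem:outcome},
\[
\val\ge U(\Psi(\hat f))\ge\hval-\delta-2\kappa\lambda K\big(d_0+2\cR(\cF_1(\mu_n);V)+e\big).
\]
Together with Step 1, this bounds both expectations in the theorem. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Proof of part (i)}
We use the second moment computation for the planted partition model \citep{MNS}. Let $N\ge10n^2$ be even, let $s:V\to\{\pm1\}$ have mean zero, and put $\eta=1/(2\sqrt{n\rho})$. For $y\ne v$, set
\[
W_0(y,v)=\tfrac12,\qquad W_1(y,v)=\tfrac12\big(1-\eta s(y)s(v)\big).
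\]
Take $\cA=\{\pm1\}$, $\sigma(y,a,z)=a$, $\psi(y,a,z)=-a\clip(z)$, $Q_1=\max$, and $U$ equal to the identity. Under $W_1$,
\[
\Psi(f)=-\tfrac12(\mu f)^2+\tfrac\eta2\big(\mu(fs)\big)^2+\frac{1-\eta}{2N},
\]
and the same formula with $\eta=0$ holds under $W_0$. The two values therefore differ by $\eta(1-1/N)/2\ge\eta/4$.

Only $A$ carries information. Let $P_0$ be the Erd\H os--R\'enyi law with edge probability $\rho/2$. Let $P_1$ be the law with edge probabilities $\rho(1-\eta\epsilon_i\epsilon_j)/2$. The law of $A$ under $W_k$ is within total variation distance $n^2/(2N)\le1/20$ of $P_k$, since they can be coupled to agree unless an agent is drawn twice. With $\tau=\rho\eta^2/(2-\rho)\le1/(4n)$,
\[
1+\chi^2(P_1,P_0)=\E\prod_{i<j}(1+\tau\epsilon_i\epsilon_j)\le\E\exp\Big(\frac\tau2\Big(\sum_i\epsilon_i\Big)^2\Big)\le(1-n\tau)^{-1/2}\le\sqrt{4/3}.
\]
So the two laws of $A$ are within total variation distance $0.3$, and (T6) proves the claim. \qed

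\subsection{Proof of part (ii)}

\noindent\textbf{Step 1. The game.} Let $W=0$ and $\sigma=0$, and let $\cA$ be the field $\mathbb F_{17}$. Every agent has a type $(w,\beta)\in\{0,1\}^D\times\{0,1\}$. In the first stage, the planner gives each agent a \emph{claim} $v_0$. For $t=1,\dots,D$, the planner then gives each agent a slope $\alpha_t$, after which the opponent gives each agent a point $r_t$. The agent's claim becomes
\[
v_t=v_{t-1}+\alpha_t(r_t-w_t).
\]
The coordinates of $\psi$ are the indicators of $\{v_0=\beta\}$, $\{v_D=c\}$ and $\{r_t=c\}$, for $c\in\mathbb F_{17}$ and $t\in[D]$. There are $17D+18$ of them.

For a quantity $v$ attached to the agents, let $\dis(v)=1-\sum_c\mu(v=c)^2$ be the probability that two independent agents disagree on it. With $\vartheta=(16/17)^D$, define
\[
J=\vartheta\,\mu(v_0=\beta)-\dis(v_D)+\sum_{t=1}^D\dis(r_t).
\]
As a function of the frequencies, $J$ is $(2D+3)$-Lipschitz for the supremum norm. Let $U$ be a $1$-Lipschitz extension of $J/(T+2)$.

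\medskip\noindent\textbf{Step 2. A strategy for the planner.} Fix any $\tau:\{0,1\}^D\to\{0,1\}$, and let $P$ be its multilinear extension over $\mathbb F_{17}$. The planner sets $v_0=P(w)$. As $\alpha_t$ she takes the slope of $u\mapsto P(r_1,\dots,r_{t-1},u,w_{t+1},\dots,w_D)$, using the agent's own points. By induction, $v_t=P(r_1,\dots,r_t,w_{t+1},\dots,w_D)$. Two agents with the same points therefore end with the same claim, so $\dis(v_D)\le\sum_t\dis(r_t)$. Thus the planner secures
\begin{equation}\label{eq:honest}
J\ge\vartheta\,\mu\big(\tau(w)=\beta\big).
\end{equation}

\medskip\noindent\textbf{Step 3. The balanced population.} Suppose that all types have equal shares. Match each agent of type $(w,0)$ with one of type $(w,1)$. Let the opponent give all agents the same point $r_t$, drawn uniformly and independently at each stage. Then $\dis(r_t)=0$.

Fix a strategy of the planner and write $\mu(v_0=\beta)=1/2+\eta'$. If $\eta'\le0$, then $J\le\vartheta/2$. If $\eta'>0$, then in at least a fraction $2\eta'$ of the pairs both agents have $v_0=\beta$, so their claims differ.

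Suppose that the two claims in a pair differ before step $t$. The difference of the new claims is an affine function of $r_t$ that is nonzero at $w_t$, so it has at most one root. Hence the claims still differ after the step with conditional probability at least $16/17$. The expected fraction of pairs with different final claims is therefore at least $2\eta'\vartheta$.

Each such pair contains an agent who does not hold the most frequent final claim. Since $\dis(v_D)\ge1-\max_c\mu(v_D=c)$, we get $\E\dis(v_D)\ge\eta'\vartheta$, and so $\E J\le\vartheta/2$. It follows that
\begin{equation}\label{eq:balanced}
\val\le\frac{\vartheta}{2(T+2)} .
\end{equation}

\medskip\noindent\textbf{Step 4. Perturbed populations.} We use the perturbation of \citet{Pan}. Let $M=2^D$, and choose a rational $\eta$ with
\[
\frac{M^{1/4}}{4\sqrt n}\le\eta\le\frac{M^{1/4}}{2\sqrt n}\le\frac12 .
\]
For a vector of signs $s=(s_w)$, give the type $(w,\beta)$ the share $(1+\eta s_w(-1)^\beta)/(2M)$. Choose $N\ge n$ so that all shares are multiples of $1/N$. Taking $\tau(w)$ to be the more frequent bit in \eqref{eq:honest} gives
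\begin{equation}\label{eq:perturbed}
\val\ge\frac{\vartheta(1+\eta)}{2(T+2)} .
\end{equation}

The sampled game reveals at most the types of the sampled agents. Let $P_0$ be their law in the balanced population. Let $P_1$ be their law in the perturbed population, averaged over uniform $s$. For independent uniform $s,s'$,
\[
1+\chi^2(P_1,P_0)=\E\Big(1+\frac{\eta^2\langle s,s'\rangle}M\Big)^n\le\exp\Big(\frac{n^2\eta^4}{2M}\Big)\le e^{1/32}.
\]
The total variation distance is therefore below $0.1$. By \eqref{eq:balanced}, \eqref{eq:perturbed} and (T6), every estimator errs on one of these populations, with probability at least $1/3$, by at least
\[
\frac{\vartheta\eta}{4(T+2)}\ge\frac{(2^{1/4}\cdot16/17)^D}{16(T+2)\sqrt n}\ge\frac{1.1^D}{16(T+2)\sqrt n}.\tag*{\qed}
\]

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:graphon}]
Draw $M\ge n\vee N$ uniform latent positions, and set $W_M(y,v)=W(\xi_y,\xi_v)$ for $y\ne v$. This is a network of every scale, and it satisfies (S) with the stated $\kappa$. Take two independent samples from it, with parameters $(N,\rho_N)$ and $(n,\rho_n)$. Theorem~\ref{thm:main} and Proposition~\ref{prop:value} compare each sampled value with the value on $W_M$. Conditionally on no agent being drawn twice, the two sampled games have the law of the games on $A$ and $A'$. The probability of this event tends to one as $M\to\infty$.
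\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lq}]
Take $\cA=[-a_0,a_0]$, $\sigma=\clip(\gamma z+\theta(y)+a)$ and $\psi=(\sigma^2/2,a^2)$. Condition (S2) holds. In the population $|z^f|\le1$, so the clipping is inactive. Hence $\sigma$ is the equilibrium action and $\Psi_1$ is the average utility.

If $\Psi_2(f)=B'>B$, multiply $f$ by $\sqrt{B/B'}$. This changes $f$ by at most $\sqrt{B'}-\sqrt B$ in $L_1(\mu)$. It therefore changes the equilibrium actions in $L_1(\mu)$, and also $\Psi_1$, by at most $\Lambda(B'-B)$, where $\Lambda=1/((1-\gamma)\sqrt B)$. Thus every $f$ yields a feasible intervention with welfare at least $\Psi_1-\Lambda(\Psi_2-B)_+$. Apply Theorem~\ref{thm:one} with $U=(\Psi_1-\Lambda(\Psi_2-B)_+)/(1+\Lambda)$, and rescale $\hat f$ if it exceeds the budget.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Take $T=2$, with the first move encoding treatments and the second encoding actions. Let $\sigma$ be the indicator vector of the action, so that (S1) holds with $K=|S|$. Let $\psi$ list the utility, the gain from a best deviation and the cost. Theorem~\ref{thm:main} provides a translation whose error $\Delta$ obeys the stated bound.

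Translate a treatment that attains $\widehat G(\eta+\Delta,B-\Delta)$ into the population. Its average cost there is at most $B$. Every $\eta$-equilibrium of the population under this treatment translates into an $(\eta+\Delta)$-equilibrium of the sample, with average utility within $\Delta$. This proves the first inequality. Exchanging the two sides proves the second.
\end{proof}

\section{Tools}

All classes below are bounded and separable.

\begin{itemize}
\item[(T1)] \emph{Minimax theorem} \citep{Sion}. If $\mathcal P$ is compact and convex, $\cC$ is convex, and $\Phi$ is continuous and affine in each variable, then $\min_{\mathcal P}\sup_{\cC}\Phi=\sup_{\cC}\min_{\mathcal P}\Phi$.

\item[(T2)] \emph{Symmetrization} \citep[Lemma 11.4]{BLM}. For independent $Z_1,\dots,Z_m$,
\[
\E\sup_\varphi\Big|\sum_i\big(\varphi(Z_i)-\E\varphi(Z_i)\big)\Big|\le2\,\E\sup_\varphi\Big|\sum_i\epsilon_i\varphi(Z_i)\Big| .
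\]

\item[(T3)] \emph{Contraction} \citep[Lemma 26.9]{SB}. If $\Phi_1,\dots,\Phi_m:\R\to\R$ are $1$-Lipschitz and $S\subset\R^m$, then
\[
\E\sup_{s\in S}\sum_i\epsilon_i\Phi_i(s_i)\le\E\sup_{s\in S}\sum_i\epsilon_is_i .
\]

\item[(T4)] \emph{Vector contraction} \citep{Mau}. If $\Phi_i:S\to\R$ and $u_i:S\to\R^k$ satisfy $\Phi_i(s)-\Phi_i(s')\le\|u_i(s)-u_i(s')\|_2$ for all $s,s'\in S$, then
\[
\E\sup_{s}\sum_i\epsilon_i\Phi_i(s)\le\sqrt2\,\E\sup_{s}\sum_{i,l}\epsilon_{il}u_{il}(s).
\]

\item[(T5)] \emph{Maximal Bernstein inequality} \citep[Corollary 2.6 and Section 2.8]{BLM}. Suppose that each of $Z_1,\dots,Z_M$ has variance at most $v$ and is a sum of independent centered variables bounded by $c$. Then $\E\max_iZ_i\le\sqrt{2v\log M}+(c/3)\log M$.

\item[(T6)] \emph{Two-hypothesis bound} \citep[Chapter 2]{Tsy}. Let $P_0$ and $P_1$ be mixtures of the laws of the data over two sets of instances. Suppose that every value in the second set exceeds every value in the first by at least $2s$. Then every estimator errs by at least $s$ on some instance with probability at least $(1-\mathrm{TV}(P_0,P_1))/2$. Moreover, $\mathrm{TV}(P_0,P_1)\le\frac12\sqrt{\chi^2(P_1,P_0)}$.
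\end{itemize}

\end{document}
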